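\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newtheorem*{claim*}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The $b$-Gotay theorem without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gotay's embedding theorem to all coisotropic submanifolds of $b$-symplectic manifolds, however they meet the degeneracy locus. Their neighborhoods are classified by a line bundle, a section and a closed logarithmic two-form on the submanifold, and have an explicit normal form. This follows from a theorem for arbitrary submanifolds of symplectic Lie algebroids. The two-form is a refinement of the ordinary pullback. We show that the refinement is not needed for uniqueness when the contact with the degeneracy locus is analytic, whereas in general even the infinite jet of the structure along the submanifold does not determine a neighborhood.
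\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A submanifold $C$ of a Poisson manifold $(M,\Pi)$ is coisotropic when $\Pi$ vanishes on the conormal bundle $TC^0$. For symplectic manifolds, Gotay \cite{Go} described the neighborhoods of these submanifolds completely. The symplectic form pulls back to a closed two-form of constant rank on $C$, every such form occurs, and it determines the ambient structure near $C$.

Among the simplest degenerate Poisson structures are the log-symplectic ones, whose top power vanishes transversely along a hypersurface $Z$. They correspond to \emph{$b$-symplectic} forms, that is, symplectic forms on the Lie algebroid ${}^bTM$ of vector fields tangent to $Z$ \cite{GMP}. Geudens and Zambon \cite[Theorem 2.13]{GZ} proved Gotay's theorem for coisotropic submanifolds \emph{transverse} to $Z$, the Lagrangian case being due to Kirchhoff-Lukat \cite{KL}. Transversality is what makes $C$ a $b$-manifold, to which the form can be pulled back. It fails for $Z$ itself, for the symplectic leaves in $Z$ and for hypersurfaces touching $Z$, all of which are coisotropic.

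In this paper we remove the transversality hypothesis, and put no other hypothesis in its place.

\bigskip
\textbf{Main results.}
Let $C$ be any submanifold of a $b$-symplectic manifold $(M,Z,\omega)$. The hypersurface $Z$ is cut out by a section $s_Z$ of a line bundle. These restrict to a line bundle $\ell\to C$ with a section $s$, which may vanish in an arbitrary way. Near $Z$ one can write $\omega=\frac{ds_Z}{s_Z}\wedge\theta+\sigma$ with $\theta,\sigma$ smooth and closed. Pulling back the pair $(\theta,\sigma)$, modulo the ambiguity in its choice, gives a \emph{closed logarithmic two-form} $\omega_C$ on $(C,\ell,s)$, see Definition \ref{def:log}. We call $\omega_C$ \emph{presymplectic} if an associated two-form on $TC\oplus\RR\oplus\ell^*$, given in \eqref{eq:W}, has constant rank. Theorem \ref{thm:b} then yields:

\begin{thm*}
Let $C$ be a manifold. Passing to the induced triple $(\ell,s,\omega_C)$ is a bijection between
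\begin{itemize}
\item coisotropic embeddings of $C$ into $b$-symplectic manifolds, up to neighborhood equivalence, and
\item isomorphism classes of triples $(\ell,s,\omega_C)$ with $\omega_C$ presymplectic.
\end{itemize}
The inverse is given by the explicit model \eqref{eq:model}.
\end{thm*}

As a consequence, the small deformations of every coisotropic submanifold of a $b$-symplectic manifold are governed by an $L_\infty$-algebra (Corollary \ref{cor:def}).

Some non-transverse cases were known. Normal forms exist around $Z$ \cite{GMP} and around Lagrangian submanifolds contained in $Z$ \cite{GZ2}, and there is a related embedding theorem in cosymplectic geometry \cite{dLS}. Geudens \cite{Ge} gave a normal form for the local Poisson saturation of $C$ when $\Pi^\sharp(TC^0)$ has constant rank. None of these results applies to a connected coisotropic submanifold which touches $Z$ without lying in it. For curves in surfaces, such tangencies were recently studied by Ait Mohamed and Mayrand \cite{AM}.

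\bigskip
The proof works for all symplectic Lie algebroids. In that generality, Gotay's theorem was obtained by Lin, Loizides, Sjamaar and Song \cite[Theorems 2.4.3 and 4.4.1]{LLSS}, again for submanifolds transverse to the anchor. In Section \ref{sec:algebroid} we prove the following (see Theorem \ref{thm:algebroid}), of which their result is the case $B=C$.

\begin{thm*}
Let $A\to B$ be a Lie algebroid with anchor $\rho$ and a closed two-form $\Omega$, and let $C\subset B$ be any submanifold. These data admit a symplectic thickening in which $C$ is coisotropic if and only if
\[
\dim\ker\big(\Omega|_{\rho^{-1}(T_pC)}\big)+\operatorname{codim}\big(T_pC+\rho(A_p)\big)
\]
does not depend on $p\in C$. Such a thickening is unique up to equivalence.
\end{thm*}

We also treat submanifolds that are not coisotropic, obtaining versions of Marle's constant rank theorem \cite{Mar} and of Weinstein's neighborhood theorem for arbitrary submanifolds \cite{We}.

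\bigskip
One would like to replace $\omega_C$ by the ordinary pullback of $\omega$ as a logarithmic form, in the sense of logarithmic geometry \cite{Ka}. Section \ref{sec:ordinary} determines when this is possible.

\begin{thm*}
The coisotropic embeddings having the same $(\ell,s)$ and the same ordinary pullback as a given one are classified by an explicit vector space $K(C,s)$. This space vanishes if $s$ is locally analytic. On the other hand, there are two $b$-symplectic forms on $\RR^2$ which agree to infinite order along a line and are not equivalent near it.
\end{thm*}

The tools are set up in Section \ref{sec:background}. The main ones are a relative Poincar\'e lemma for arbitrary submanifolds of a $b$-manifold (Proposition \ref{prop:poincare}), and a device from linear algebra which replaces the spaces $\rho^{-1}(T_pC)$, whose dimension jumps, by a vector bundle.

\section{Background on Lie algebroids and logarithmic forms}\label{sec:background}

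This section explains how to restrict a closed two-form to a submanifold in the absence of transversality.

Submanifolds are embedded and of constant dimension. We only consider germs along a submanifold $C$, so we shrink ambient manifolds freely and assume that $C$ is closed. The notation $\eta|_C=0$ means that $\eta$ vanishes at all points of $C$, and not only that its pullback vanishes. We often use that a retraction onto a submanifold is, near that submanifold, the projection of a tubular neighborhood.

\subsection{Thickenings and traces}

Let $A\to B$ be a Lie algebroid with anchor $\rho$ and de Rham complex $(\Omega^\bullet(A),d)$. A section $\epsilon$ of $A$ has a local flow by Lie algebroid automorphisms, covering the flow of $\rho(\epsilon)$, and Cartan's formula holds. A \emph{symplectic form} on $A$ is a closed non-degenerate $\omega\in\Omega^2(A)$. It induces the Poisson structure $\Pi=\rho(-\omega^{-1})$, where $\omega^{-1}(\mu,\mu')=\langle\mu',(\omega^\flat)^{-1}\mu\rangle$.

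A map $\Phi\colon M\to B$ is \emph{transverse} to $A$ if $\Phi_*T_mM+\rho(A_{\Phi(m)})=T_{\Phi(m)}B$ for all $m$. Then
\[
\Phi^!A=\{(v,a)\in TM\oplus\Phi^*A:\Phi_*v=\rho(a)\}
\]
is a Lie algebroid with anchor $(v,a)\mapsto v$, and $(v,a)\mapsto a$ induces a chain map $\Phi^*\colon\Omega^\bullet(A)\to\Omega^\bullet(\Phi^!A)$. This construction is functorial. We need the splitting theorem of Bursztyn, Lima and Meinrenken \cite[Theorem 4.1]{BLM}: if the inclusion $\iota$ of a submanifold is transverse to $A$, then $A\cong\pi^!\iota^!A$ over some tubular neighborhood of it, with projection $\pi$.

For an arbitrary submanifold $C\subset B$, put $\nu=TB|_C/TC$ and let
\[
\delta\colon A|_C\to\nu
\]
be the normal component of the anchor. A one-form $\eta$ with $\eta|_C=0$ has a normal derivative $D\eta\colon\nu\to A^*|_C$, and the formula for $d$ gives
\begin{equation}\label{eq:deta}
d\eta(a,a')=\langle D\eta(\delta a),a'\rangle-\langle D\eta(\delta a'),a\rangle\qquad\text{on }A|_C.
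\end{equation}

\begin{defi}
We denote by $\cZ(A,C)$ the space of germs along $C$ of closed two-forms on $A$, modulo the forms $d\eta$ with $\eta|_C=0$. The class of a form is its \emph{trace} on $C$.

A \emph{thickening} of $C$ over $A$ is a manifold $M\supset C$ with a map $\Phi\colon M\to B$ that is transverse to $A$ and is the identity on $C$.
\end{defi}

For $A=TB$ the trace is the usual pullback, by the relative Poincar\'e lemma. The definition is in the spirit of the algebraic restrictions of Domitrz, Janeczko and Zhitomirskii \cite{DJZ}. The next result says that the space of traces is the same for all thickenings.

\begin{prop}\label{prop:trace}
For every thickening, $\Phi^*\colon\cZ(A,C)\to\cZ(\Phi^!A,C)$ is bijective.
\end{prop}

\begin{proof}
First let $\Phi=\pi$ be the projection of a vector bundle over $B$, with $C$ contained in the zero section $\iota$. Multiplication $m_t$ by $t$ acts on $\pi^!A$ by $(v,a)\mapsto((m_t)_*v,a)$, and the Euler vector field defines a section $\mathcal E$ with zero $A$-component. For closed $\omega$, Cartan's formula gives
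\[
\omega-\pi^*\iota^*\omega=d\int_0^1t^{-1}m_t^*(\iota_{\mathcal E}\omega)\,dt,
\]
and the integral vanishes along the zero section. So $\pi^*$ and $\iota^*$ are mutually inverse on traces. By the splitting theorem, this also settles the case where $\Phi$ is an embedding.

In general, $\Phi$ is the graph embedding $M\to M\times B$ followed by the projection $pr$ onto $B$, with $C$ embedded diagonally. The graph is transverse to $pr^!A=TM\times A$. If $r\colon B\to C$ is a retraction, then $b\mapsto(r(b),b)$ is a section of $pr$ containing $C$, near which $pr$ is a vector bundle projection. Hence both factors induce bijections.
\end{proof}

\subsection{Bordered two-forms}

The following is a skew-symmetric version of the method of Lagrange multipliers, closely related to the Dirac bracket. Given a linear map $\delta\colon V\to T$ and $\alpha\in\wedge^2V^*$, define a two-form on $V\oplus T^*$ by
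\begin{equation}\label{eq:border}
\widehat\alpha\big((a,\xi),(a',\xi')\big)=\alpha(a,a')+\langle\xi',\delta a\rangle-\langle\xi,\delta a'\rangle.
\end{equation}

\begin{lemma}\label{lem:border}
Let $\alpha_0$ be the restriction of $\alpha$ to $\ker\delta$.
\begin{enumerate}[a)]
\item $\dim\ker\widehat\alpha=\dim\ker\alpha_0+\dim\coker\delta$.
\item If $\widehat\alpha$ is non-degenerate, then $\widehat\alpha^{-1}(\mu,\mu')=\alpha_0^{-1}(\mu|_{\ker\delta},\mu'|_{\ker\delta})$ for $\mu,\mu'\in V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat\alpha^\flat(a,\xi)=(\iota_a\alpha-\delta^*\xi,\delta a)$, and the image of $\delta^*$ is the annihilator of $\ker\delta$. So $(a,\xi)\mapsto a$ maps $\ker\widehat\alpha$ onto $\ker\alpha_0$, with kernel $\ker\delta^*$. This proves a). If $\widehat\alpha^\flat(a,\xi)=(\mu,0)$, then $a\in\ker\delta$ and $\iota_a\alpha_0=\mu|_{\ker\delta}$. Hence both sides in b) equal $\langle\mu',a\rangle$.
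\end{proof}

\subsection{Closed logarithmic two-forms}

Let $\ell\to C$ be a real line bundle and $s$ any section, with zero set $Z_C$. Fix a fiber metric. Local unit frames turn sections of $\ell$ and $\ell^*$ into functions, up to a common sign. Thus $ds$ is an $\ell$-valued one-form, and $\frac{ds}s=d\log|s|$ is defined away from $Z_C$. For $u\in\Gamma(\ell^*)$, the function $us$ and the two-form $ds\wedge du$ are defined everywhere.

\begin{defi}\label{def:log}
A pair $(\theta,\sigma)\in\Omega^1(C)\times\Omega^2(C)$ is \emph{closed} if $d\theta=0$ near $Z_C$ and $d\sigma=\frac{ds}s\wedge d\theta$, the right-hand side being extended by zero. It is \emph{null} if it has the form
\[
\Big(d(us)+\gamma,\ -ds\wedge du-\frac{ds}{s}\wedge\gamma\Big),
\]
where $u\in\Gamma(\ell^*)$ and $\gamma\in\Omega^1(C)$ vanishes near $Z_C$. A \emph{closed logarithmic two-form} is an element of
\[
\cZ(C,s)=\{\text{closed pairs}\}/\{\text{null pairs}\}.
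\]
\end{defi}

The pair stands for the expression $\frac{ds}s\wedge\theta+\sigma$. If the norm is multiplied by $e^k$, the substitution
\begin{equation}\label{eq:metric}
(\theta,\sigma)\mapsto(\theta,\sigma-dk\wedge\theta)
\end{equation}
matches closed pairs with closed pairs. It also matches null pairs with null pairs, because $d(e^ks)\wedge d(e^{-k}u)=ds\wedge du+dk\wedge d(us)$. So $\cZ(C,s)$ depends only on $(\ell,s)$.

Now let $(M,Z)$ be a $b$-manifold, that is, a manifold with a closed hypersurface. There is a line bundle $\ell_Z$ with a section $s_Z$ which vanishes exactly on $Z$ and does so transversely, and this pair is unique up to a unique isomorphism. Choose a metric on $\ell_Z$. In adapted coordinates one sees that $(\rho,\frac{ds_Z}{s_Z})$ is an isomorphism
\begin{equation}\label{eq:bT}
{}^bTM\cong\{(v,a)\in TM\oplus\RR: as_Z-ds_Z(v)=0\}.
\end{equation}
Recall from \cite{GMP} that a $b$-two-form $\frac{ds_Z}{s_Z}\wedge\theta+\sigma$ has a well-defined residue, the pullback of $\theta$ to $Z$. Closed forms have closed residue, and forms with zero residue are smooth.

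Every closed $b$-two-form $\omega$ is represented by a closed pair on $M$. Indeed, extend the residue to a one-form $\theta$ that is closed near $Z$, and put $\sigma=\omega-\frac{ds_Z}{s_Z}\wedge\theta$. If a closed pair represents zero, then $\theta$ pulls back to zero on $Z$. Near $Z$ it is therefore the differential of a function vanishing on $Z$, so $\theta=d(us_Z)+\gamma$. Since $\theta$ determines $\sigma$ on the dense set $M\setminus Z$, the pair is null.

If $i\colon C\hookrightarrow M$ is \emph{any} submanifold and $(\ell,s)=i^*(\ell_Z,s_Z)$, then closed pairs and null pairs pull back to pairs of the same kind. We thus obtain
\[
i^*\omega\in\cZ(C,s).
\]
By construction, $i^*\Phi^*\omega=i^*\omega$ for every $b$-map $\Phi$ that is the identity on $C$. Here a $b$-map $(M',Z')\to(M,Z)$ is a map transverse to $Z$ with $\Phi^{-1}(Z)=Z'$.

\subsection{A relative Poincar\'e lemma}

For $b$-manifolds, traces can be described by data on $C$ alone.

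\begin{prop}\label{prop:poincare}
For every submanifold $C$ of a $b$-manifold $(M,Z)$, the map $i^*$ induces an isomorphism $\cZ({}^bTM,C)\cong\cZ(C,s)$. If $r\colon M\to C$ is a retraction, the class of $(\theta,\sigma)$ corresponds to the trace of
\begin{equation}\label{eq:extension}
\frac{ds_Z}{s_Z}\wedge r^*\theta+r^*\sigma+\log\frac{|s_Z|}{r^*|s|}\;r^*d\theta.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the map is well defined.} By \eqref{eq:bT}, a $b$-one-form $\eta$ with $\eta|_C=0$ can be written as $g\frac{ds_Z}{s_Z}+\beta$, with $g$ and $\beta$ smooth and vanishing along $C$. Then $d\eta$ is represented by $(-dg,d\beta)$, which pulls back to zero.

\emph{Step 2: surjectivity.} Remove from $M$ the closed set $Z\cap r^{-1}(\operatorname{supp}d\theta)$, which misses $C$. Then $r^*\theta$ is closed near $Z$. The last term of \eqref{eq:extension}, extended by zero, is smooth and vanishes along $C$. The form \eqref{eq:extension} is closed because $d\sigma=\frac{ds}s\wedge d\theta$, and it is given by a pair which pulls back to $(\theta,\sigma)$.

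\emph{Step 3: injectivity.} Let $\omega$ be represented by $(\theta,\sigma)$, with $i^*\omega=0$. Every null pair on $C$ extends to a null pair on $M$: extend $u$ arbitrarily, and extend $\gamma$ with support away from $Z$. So we may assume that $i^*\theta=0$ and $i^*\sigma=0$.

Let $H$ be the radial homotopy operator of a tubular neighborhood of $C$. Then $\theta=dg+\gamma$, where $g=H\theta$ and $\gamma=Hd\theta$ vanish along $C$. Since $d\theta=0$ near $Z$, the form $\gamma$ vanishes on an open set $U\subset M$ containing $Z\cap C$. After removing the closed set $Z\setminus U$, we have $\gamma=0$ near $Z$. Hence
\[
\omega=\frac{ds_Z}{s_Z}\wedge dg+\sigma',\qquad\sigma'=\sigma+\frac{ds_Z}{s_Z}\wedge\gamma,
\]
where $\sigma'$ is smooth and closed, with $i^*\sigma'=0$. Near $C$ we conclude that $\omega=d\big(H\sigma'-g\frac{ds_Z}{s_Z}\big)$, and this primitive vanishes along $C$.
\end{proof}

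\section{Gotay's theorem for symplectic Lie algebroids}\label{sec:algebroid}

Throughout this section we fix a Lie algebroid $A\to B$, an arbitrary submanifold $C\subset B$ and a closed form $\Omega\in\Omega^2(A)$. The main result is Theorem \ref{thm:algebroid}.

\subsection{Symplectic thickenings}

\begin{defi}
A \emph{symplectic thickening} of $(C,\Omega)$ is a thickening $(M,\Phi)$ with a symplectic form $\omega$ on $\Phi^!A$ that has the same trace as $\Phi^*\Omega$.

Two symplectic thickenings are \emph{equivalent} if, over neighborhoods of $C$, there is a Lie algebroid isomorphism between them which preserves the symplectic forms and is the identity on $C$ and on each $\ker\delta_p$. Here $\ker\delta_p$ lies in $\Phi^!A$ via $a\mapsto(\rho(a),a)$.
\end{defi}

By Proposition \ref{prop:trace}, every symplectic form on $\Phi^!A$ is a symplectic thickening for some $\Omega$, whose trace is unique.

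Formula \eqref{eq:border}, applied to $\delta\colon A|_C\to\nu$, defines a two-form $\widehat\Omega$ on the vector bundle
\[
W=A|_C\oplus\nu^*.
\]
We call $\dim\ker\widehat\Omega_p$ the \emph{nullity} at $p\in C$. By Lemma \ref{lem:border} it equals
\begin{equation}\label{eq:nullity}
\dim\ker\big(\Omega|_{\ker\delta_p}\big)+\dim\coker\delta_p,
\end{equation}
and by \eqref{eq:deta} it depends only on the trace of $\Omega$.

\begin{thm}\label{thm:algebroid}
\leavevmode
\begin{enumerate}[a)]
\item There is a symplectic thickening in which $C$ is coisotropic if and only if the nullity is constant. The codimension of $C$ then equals the nullity.
\item Any two such thickenings are equivalent.
\item In every symplectic thickening, the nullity at $p$ equals $\dim\ker(\Pi|_{T_pC^0})$. If it is constant, then passing to
\[
Q=TC^0/\ker(\Pi|_{TC^0})
\]
is a bijection from equivalence classes of symplectic thickenings to isomorphism classes of symplectic vector bundles over $C$.
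\end{enumerate}
\end{thm}

Here $\Pi|_{TC^0}$ is regarded as a bilinear form. The submanifolds for which it has constant rank are the pre-Poisson submanifolds of \cite{CZ}.

\begin{remark}
Every submanifold of a symplectic Lie algebroid over $M$ is covered, since one may take $B=M$. The theorem says more when $B$ can be built from data on $C$. If $C$ is transverse, the splitting theorem allows $B=C$, and a), b) become the results of \cite{LLSS} quoted in the introduction. For $b$-manifolds we will take for $B$ a line bundle over $C$. For the log tangent bundle of $k$ hypersurfaces in general position, the same construction gives a sum of $k$ line bundles.
\end{remark}

The proof encodes a thickening in a single map between vector bundles. A Moser argument, in which the Lie algebroid varies together with the form, then reduces the theorem to linear algebra.

\subsection{Presentations}

Identify $B$ with a neighborhood of the zero section in $\nu$. Identify $A$, as a vector bundle, with the pullback of $A|_C$. Let $\pi\colon N\to C$ be a vector bundle, and put
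\[
V=A|_C\oplus N,\qquad S=W\oplus N=V\oplus\nu^*.
\]
A \emph{presentation} on $N$ consists of a linear connection on $N$, which we suppress from the notation, and a germ along $C$ of a fiber-preserving map
\[
F=(\eta,\Phi)\colon N\to V^*\oplus\nu=S^*,\qquad F|_C=0.
\]
Suppose that $\Phi$ is transverse to $A$. The bundle map
\[
q\colon\Phi^!A\to\pi^*V,\qquad(v,a)\mapsto(a,v^{\mathrm{vert}}),
\]
is injective, since $a=0$ forces $\Phi_*v=0$ and hence $\pi_*v=0$. We set
\[
\omega_F=\Phi^*\Omega-d(q^*\eta).
\]
For any presentation, let $DF\colon N\to S^*$ be the fiber derivative along $C$. We define a two-form on $S$ by
\begin{equation}\label{eq:S}
\widehat\omega_F(y,y')=\widehat\Omega(w,w')+\langle DF(n'),y\rangle-\langle DF(n),y'\rangle,
\end{equation}
where $y=(w,n)$ and $y'=(w',n')$.

\begin{lemma}\label{lem:pres}
\leavevmode
\begin{enumerate}[a)]
\item Every symplectic thickening is equivalent to one of the form $(N,\Phi,\omega_F)$.
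\item A presentation defines a symplectic thickening if and only if $\widehat\omega_F$ is non-degenerate.
\item In that case $(W^\perp,\widehat\omega_F)\cong(TC^0,\Pi)$, as vector bundles with a two-form.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The composition of $\Phi$ with $\nu\to C$ is a retraction, hence the projection of a tubular neighborhood $N$ of $C$ in $M$. This makes $\Phi$ fiber-preserving. Choose any connection. We have $\omega=\Phi^*\Omega-d\eta'$ with $\eta'|_C=0$. As $q$ is injective, $\eta'=q^*\eta$ for some $\eta$ with $\eta|_C=0$.

b) Write $DF=(D\eta,\lambda)$, and define $\delta_V\colon V\to\nu$ by $\delta_V(a,n)=\delta a-\lambda n$. The map $\Phi$ is transverse to $A$ along $C$ exactly when $\delta_V$ is surjective. In that case $q$ identifies $(\Phi^!A)|_C$ with $\ker\delta_V$, and the normal component of the anchor becomes $(a,n)\mapsto n$. By \eqref{eq:deta}, the form $\omega_F|_C$ is then the restriction to $\ker\delta_V$ of
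\[
\alpha\big((a,n),(a',n')\big)=\Omega(a,a')+\langle D\eta(n'),(a,n)\rangle-\langle D\eta(n),(a',n')\rangle.
\]
Bordering $\alpha$ by $\delta_V$ as in \eqref{eq:border} gives exactly $\widehat\omega_F$. Since transversality and non-degeneracy are open conditions, Lemma \ref{lem:border} a) proves the statement.

c) The map $\widehat\omega_F^\flat$ takes $W^\perp$ onto $W^0=N^*=TC^0$, and takes $\widehat\omega_F$ to $-\widehat\omega_F^{-1}$. On $N^*$ the latter equals $\Pi$, by Lemma \ref{lem:border} b).
\end{proof}

\begin{lemma}\label{lem:moser}
Let $F_t$, $t\in\RR$, be a smooth family of presentations on $N$, where the connection may depend on $t$. If all $\widehat\omega_{F_t}$ are non-degenerate, then $F_0$ and $F_1$ define equivalent symplectic thickenings.
\end{lemma}

\begin{proof}
We work near $C\times\RR$ in $N\times\RR$. The map $\widetilde\Phi(m,t)=\Phi_t(m)$ is transverse to $A$, because each $\Phi_t$ is. For the same reason $dt$ is nowhere zero on $\widetilde A=\widetilde\Phi^!A$, and its kernel over $N\times\{t\}$ is $\Phi_t^!A$. Put
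\[
\widetilde q(v+c\,\partial_t,a)=(a,v^{\mathrm{vert}}),\qquad\widetilde\eta(m,t)=\eta_t(m),\qquad\widetilde\omega=\widetilde\Phi^*\Omega-d(\widetilde q^{\,*}\widetilde\eta).
\]
The closed form $\widetilde\omega$ restricts on $\ker dt$ to the non-degenerate forms $\omega_{F_t}$. So there is a unique section $\epsilon$ of $\widetilde A$ with $\iota_\epsilon\widetilde\omega=0$ and $dt(\epsilon)=1$.

We claim that along $C\times\RR$ this section equals $e=(\partial_t,0)$. This element lies in $\widetilde A$ since $\Phi_t|_C$ is constant in $t$, and clearly $\iota_e\widetilde\Phi^*\Omega=0$. Apply \eqref{eq:deta} to $\widetilde q^{\,*}\widetilde\eta$ and the submanifold $C\times\RR$, with $a=e$. The first term vanishes because the anchor of $e$ is tangent to $C\times\RR$. The second vanishes because $D(\widetilde q^{\,*}\widetilde\eta)=\widetilde q^{\,*}D\widetilde\eta$ and $\widetilde q(e)=0$. So $\iota_e\widetilde\omega=0$, as claimed.

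The flow of $\epsilon$ therefore takes $(p,0)$ to $(p,t)$ for $p\in C$, and it is defined up to time one near $C\times\{0\}$. By Cartan's formula it preserves $\widetilde\omega$ and $dt$. Its time-one map restricts to an isomorphism $(\Phi_0^!A,\omega_{F_0})\to(\Phi_1^!A,\omega_{F_1})$ which is the identity on $C$.

Finally, the flow preserves the set of elements over $C\times\RR$ whose anchor is tangent to $C\times\RR$. For $\mu\in\Omega^1(A)$, the form
\[
\pounds_\epsilon\widetilde\Phi^*\mu=d\langle\widetilde\Phi^*\mu,\epsilon\rangle+\iota_\epsilon\widetilde\Phi^*d\mu
\]
vanishes on these elements. Their $A$-components are thus constant along the flow, so the isomorphism is the identity on each $\ker\delta_p$.
\end{proof}

\subsection{Existence and uniqueness}

An \emph{extension} of $W$ is a symplectic vector bundle containing $W$ as a subbundle, whose form restricts to $\widehat\Omega$. Isomorphisms of extensions are required to be the identity on $W$. The next statement needs no rank condition, so it applies to all submanifolds.

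\begin{prop}\label{prop:all}
\leavevmode
\begin{enumerate}[a)]
\item Every extension of $W$ is of the form $(W\oplus N,\widehat\omega_F)$ for a fiberwise linear presentation $F$, and hence comes from a symplectic thickening.
\item Presentations with isomorphic extensions define equivalent symplectic thickenings.
\end{enumerate}
\end{prop}

\begin{proof}
For a two-form $\chi$ on $S=W\oplus N$ that restricts to zero on $W$, define $L_\chi\colon N\to S^*$ by
\[
\langle L_\chi(n),(w',n')\rangle=\chi\big((w',\tfrac12n'),(0,n)\big).
\]
By \eqref{eq:S} we have $\widehat\omega_{F+L_\chi}=\widehat\omega_F+\chi$. To prove a), choose a complement $N$ to $W$ in the extension. Take $F=L_\chi$, where $\chi$ is the difference between the given form and the pullback of $\widehat\Omega$.

For b), let $F_0,F_1$ be the presentations. The isomorphism has the form $(w,n)\mapsto(w+gn,fn)$. Using $f$ we may assume that $N_0=N_1$ and $f=\mathrm{Id}$. Let $\chi_t$ be the pullback of $\widehat\omega_{F_1}$ by $(w,n)\mapsto(w+(1-t)gn,n)$. These forms are non-degenerate, restrict to $\widehat\Omega$ on $W$, and join $\widehat\omega_{F_0}$ to $\widehat\omega_{F_1}$. Interpolate the connections linearly and set
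\[
F_t=(1-t)F_0+tF_1+L_{\chi_t-(1-t)\chi_0-t\chi_1}.
\]
This family has the given endpoints and satisfies $\widehat\omega_{F_t}=\chi_t$, so Lemma \ref{lem:moser} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebroid}]
In any extension, $W\cap W^\perp$ is the kernel of the form on $W$ and also of the form on $W^\perp$. With Lemma \ref{lem:pres}, this proves the first assertion of c).

Assume that $E=\ker\widehat\Omega$ has constant rank, and fix a splitting $W=E\oplus G$. The remaining linear algebra is as in \cite{Go,Mar}. In an extension $S$, choose a splitting $W^\perp=E\oplus Q$. Then $G$ and $Q$ are orthogonal symplectic subbundles, and $E$ is Lagrangian in $(G\oplus Q)^\perp$. A Lagrangian complement to $E$ gives an isomorphism of extensions
\[
S\cong G\oplus(E\oplus E^*)\oplus Q.
\]
Conversely, this formula defines an extension for every symplectic vector bundle $Q$. By Lemma \ref{lem:pres} c), $Q\cong TC^0/\ker(\Pi|_{TC^0})$, which is an invariant of the thickening. Now Proposition \ref{prop:all} proves c).

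The submanifold $C$ is coisotropic exactly when $\Pi|_{TC^0}=0$. So a) and b) follow from c), with $Q=0$.
\end{proof}

\begin{remark}\label{rem:model}
Let $j\colon E^*\to W^*$ be the inclusion with image $G^0$ determined by the splitting. The presentation $F=j$ on $N=E^*$ has extension $G\oplus(E\oplus E^*)$, so it is a model for the coisotropic thickening.
\end{remark}

\section{Coisotropic submanifolds of $b$-symplectic manifolds}\label{sec:b}

We now combine Theorem \ref{thm:algebroid} with Proposition \ref{prop:poincare}, to obtain a classification in terms of data on $C$.

\subsection{The general $b$-Gotay theorem}

Let $\omega_C\in\cZ(C,s)$ be represented by $(\theta,\sigma)$. On $W=TC\oplus\RR\oplus\ell^*$ consider the two-form
\begin{equation}\label{eq:W}
\begin{split}
\widehat\omega_C\big((v,a,\xi),(v',a',\xi')\big)={}&\sigma(v,v')+a\,\theta(v')-a'\theta(v)\\
&+\xi'\big(as-ds(v)\big)-\xi\big(a's-ds(v')\big).
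\end{split}
\end{equation}
If $\tau$ is the coordinate on $\RR$, this is $\sigma+d\tau\wedge\theta$ bordered by $\delta=s\,d\tau-ds$.

\begin{defi}
We call $\omega_C$ \emph{presymplectic} if $\widehat\omega_C$ has constant rank.

An \emph{embedding of} $(C,\ell,s,\omega_C)$ is an embedding $i$ of $C$ into a $b$-symplectic manifold $(M,Z,\omega)$ such that $(i^*\ell_Z,i^*s_Z,i^*\omega)\cong(\ell,s,\omega_C)$. Two embeddings are \emph{neighborhood equivalent} if they are intertwined by a $b$-symplectomorphism between neighborhoods of their images.
\end{defi}

The proof below identifies $\dim\ker\widehat\omega_C$ with a nullity, so it does not depend on the representative or on the metric.

If $\omega_C$ is presymplectic, put $E=\ker\widehat\omega_C$ and let $\pi\colon E^*\to C$ be the projection. A complement $G$ to $E$ in $W$ gives an inclusion
\[
j=(j_1,j_2,j_3)\colon E^*\to W^*=T^*C\oplus\RR\oplus\ell.
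\]
Let $\widetilde s=\pi^*s+j_3$, a section of $\pi^*\ell$, and let $\omega_{can}=-d\theta_{can}$ be the canonical form on $T^*C$. The local model is
\begin{equation}\label{eq:model}
\Omega_G=\frac{d\widetilde s}{\widetilde s}\wedge(\pi^*\theta+dj_2)+\pi^*\sigma+j_1^*\omega_{can}+\log\frac{|\widetilde s|}{\pi^*|s|}\;\pi^*d\theta.
\end{equation}
The last term is zero over a neighborhood of $Z_C$.

\begin{thm}[The general $b$-Gotay theorem]\label{thm:b}
Let $\ell\to C$ be a line bundle, $s$ any section and $\omega_C\in\cZ(C,s)$.
\begin{enumerate}[a)]
\item $(C,\ell,s,\omega_C)$ has a coisotropic embedding if and only if $\omega_C$ is presymplectic.
\item In that case $\widetilde s$ vanishes transversely and $\Omega_G$ is $b$-symplectic near $C\subset E^*$. Every coisotropic embedding of $(C,\ell,s,\omega_C)$ is neighborhood equivalent to the zero section of $(E^*,\widetilde s^{\,-1}(0),\Omega_G)$.
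\item If $\omega_C$ is presymplectic, then all embeddings of $(C,\ell,s,\omega_C)$ are pre-Poisson. Up to neighborhood equivalence they are classified by the symplectic vector bundle $TC^0/\ker(\Pi|_{TC^0})$, which is arbitrary.
\end{enumerate}
\end{thm}

Neighborhood equivalent embeddings induce isomorphic triples, so this implies the first theorem of the introduction.

\begin{proof}
\emph{Step 1: the background.} Let $B$ be the total space of $p\colon\ell\to C$, viewed as a $b$-manifold with the zero section as hypersurface, and let $A={}^bTB$. We embed $C$ in $B$ as the \emph{graph of $s$}. The hypersurface is cut out by the tautological section $x$ of $p^*\ell$, which restricts to $s$ on $C$. Let $\Omega$ be the form \eqref{eq:extension} on $B$, for the retraction $p$. Then $i^*\Omega=\omega_C$.

Horizontal lifts for the metric connection, together with $x\partial_x$, identify $A$ with $p^*(TC\oplus\RR)$. We identify $\nu=\ell$ with $B$ by $e\mapsto s+e$. Then $\delta(v,a)=as-ds(v)$ and $\Omega|_C=\sigma+d\tau\wedge\theta$. Hence $\widehat\Omega=\widehat\omega_C$.

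\emph{Step 2: thickenings are embeddings.} A map $\Phi\colon M\to B$ is transverse to $A$ exactly when it is transverse to the zero section. It is then a $b$-map for $Z=\Phi^{-1}(0)$, with $s_Z=\Phi^*x$, and \eqref{eq:bT} identifies $\Phi^!A$ with ${}^bTM$. This identification preserves the anchors, and therefore the brackets. By Proposition \ref{prop:poincare}, a $b$-symplectic form $\omega$ on a thickening has the same trace as $\Phi^*\Omega$ exactly when $i^*\omega=\omega_C$. So symplectic thickenings are embeddings of $(C,\ell,s,\omega_C)$.

An equivalence of thickenings covers a diffeomorphism which matches the hypersurfaces, since these are the loci where the anchors are not invertible. By density it is the $b$-derivative of that diffeomorphism. Hence it is a neighborhood equivalence.

\emph{Step 3: embeddings are thickenings.} Given an embedding into $(M,Z,\omega)$, choose a tubular neighborhood $r\colon M\to C$. Extend the isomorphism $\ell_Z|_C\cong\ell$ to an isomorphism $\ell_Z\cong r^*\ell$. This turns $s_Z$ into a map $\Phi\colon M\to B$ which is transverse to the zero section and restricts to the graph embedding on $C$. By Step 2, $(M,\Phi,\omega)$ is a symplectic thickening.

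Theorem \ref{thm:algebroid} now gives a), c) and the uniqueness in b). The presentation of Remark \ref{rem:model} has $\Phi^*x=\widetilde s$ and $q^*\eta=j_1^*\theta_{can}+j_2\frac{d\widetilde s}{\widetilde s}$. Thus $\Phi^*\Omega-d(q^*\eta)=\Omega_G$.
\end{proof}

Steps 1--3 do not use that $\omega_C$ is presymplectic. Hence Proposition \ref{prop:all} gives a normal form around every submanifold of a $b$-symplectic manifold, determined by $(\ell,s,\omega_C)$ and an extension of $(W,\widehat\omega_C)$.

\subsection{Examples and deformations}

\begin{exs}
\leavevmode
\begin{enumerate}[a)]
\item If $s$ vanishes transversely, then $\cZ(C,s)$ consists of the closed $b$-two-forms on $(C,Z_C)$. By Lemma \ref{lem:border}, the presymplectic ones are those of constant rank. We recover \cite[Theorem 2.13]{GZ}.

\item Submanifolds contained in $Z$ correspond to $s=0$. All null pairs are then zero. So the data are a line bundle and closed forms $\theta,\sigma$ for which $\sigma+d\tau\wedge\theta$ has constant rank, and $\theta$ may have zeros. If $\sigma+d\tau\wedge\theta$ is non-degenerate, then $E^*=\ell$ and $\Omega_G=\frac{dx}x\wedge\pi^*\theta+\pi^*\sigma$, the known model around $Z$ \cite{GMP}. The symplectic leaves in $Z$ correspond to $\theta=0$ and $\sigma$ symplectic.

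\item Let $C=\RR$ and $s=y^k$ with $k\ge2$. An element of $\cZ(C,s)$ is a one-form $g(y)\,dy$ modulo multiples of $y^{k-1}dy$, and it is presymplectic exactly when $g(0)\neq0$. Choosing $g$ without zeros, the model is
\[
\frac{g(y)\,dx\wedge dy}{x+y^k},\qquad C=\{x=0\}.
\]
So a parametrized curve having contact of order $k$ with $Z$ has exactly $k-1$ moduli, the coefficients of the $(k-2)$-jet of $g$. Compare the intrinsic $(k-2)$-jet of a vector field found at such contacts in \cite{AM}.
\end{enumerate}
\end{exs}

A coisotropic submanifold $C$ with a tubular neighborhood has an associated $L_\infty[1]$-algebra $(\Gamma(\wedge^\bullet N)[1],\lambda_k)$, where $N$ is the normal bundle. It is due to Oh--Park and Cattaneo--Felder, see \cite{SZ}. For general Poisson structures it does not detect the nearby coisotropic submanifolds.

\begin{cor}\label{cor:def}
Every coisotropic submanifold of a $b$-symplectic manifold has a tubular neighborhood $U\subset N$ with the following property. If $\alpha\in\Gamma(N)$ and the graph of $-\alpha$ lies in $U$, then the series $\sum_{k\ge1}\frac1{k!}\lambda_k(\alpha,\dots,\alpha)$ converges pointwise, and its sum is zero if and only if this graph is coisotropic.
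\end{cor}

\begin{proof}
By a theorem of Sch\"atz and Zambon \cite[Theorem 1.12]{SZ}, this holds whenever the coefficients of $\Pi$ in bundle coordinates are given by convergent power series on each fiber of $U$. We check this for the model \eqref{eq:model}.

Consider the matrix of the form \eqref{eq:W}, written on the manifold $E^*$ for the section $\widetilde s$ and the pair representing $\Omega_G$. By \eqref{eq:bT} and Lemma \ref{lem:border}, this matrix is invertible and $-\Pi$ is a block of its inverse. Its entries are fiberwise polynomial, apart from the term $\log(1+j_3/s)\,\pi^*d\theta$, and $s$ has no zeros on the support of $d\theta$. So they extend to continuous, fiberwise holomorphic functions near the zero section of $E^*\otimes\mathbb C$. The same holds for the entries of the inverse, which proves the claim for small $U$.
\end{proof}

\section{Comparison with the ordinary pullback}\label{sec:ordinary}

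The ordinary module of logarithmic two-forms is obtained by imposing only the algebraic relation $s\cdot\frac{ds}s=ds$. It is
\[
\Omega^2_{\log}(C)=\frac{\Omega^1(C)\times\Omega^2(C)}{\{(s\beta+c\,ds,\,-ds\wedge\beta):\ \beta\in\Omega^1(C,\ell^*),\ c\in\Gamma(\ell^*)\}}.
\]
Null pairs lie in the denominator (take $\beta=du+\gamma/s$ and $c=u$). So there is a map $\cZ(C,s)\to\Omega^2_{\log}(C)$, and we call the image of $i^*\omega$ the \emph{ordinary pullback} of $\omega$. Regarded as two-forms $\sigma+d\tau\wedge\theta$ on $TC\oplus\RR$, the pairs in the denominator are
\begin{equation}\label{eq:relation}
\delta\wedge(\beta+c\,d\tau),\qquad\text{where }\delta=s\,d\tau-ds.
\end{equation}

\subsection{Uniqueness}

The information lost by the ordinary pullback is measured by
\[
K(C,s)=\frac{\{\text{germs along $Z_C$ of closed one-forms }s\beta+c\,ds\}}{\{\text{germs of the forms }d(us)\}}.
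\]
We say that $s$ is \emph{locally analytic} if, near each of its zeros, it is a real analytic function in some smooth chart and smooth trivialization. This includes transverse sections, the zero section and sections with Morse--Bott singularities.

\begin{thm}\label{thm:ordinary}
\leavevmode
\begin{enumerate}[a)]
\item The kernel of $\cZ(C,s)\to\Omega^2_{\log}(C)$ is isomorphic to $K(C,s)$.
\item Fix a coisotropic embedding of $C$, inducing $(\ell,s)$. The coisotropic embeddings which induce $(\ell,s)$ and the same ordinary pullback are classified, up to neighborhood equivalence, by $K(C,s)$.
\item If $s$ is locally analytic, then $K(C,s)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
a) We send the class of $(\theta,\sigma)$ to that of $\theta$. Note that a pair $(s\beta+c\,ds,-ds\wedge\beta)$ satisfies $\sigma=-\frac{ds}s\wedge\theta$ away from $Z_C$, and vanishes on the interior of $Z_C$. The union of these two open sets is dense. So such a pair is determined by $\theta$, and it is closed as soon as $d\theta=0$ near $Z_C$. Cutting off $\beta$ and $c$ now gives surjectivity. If $\theta=d(us)$ near $Z_C$, then $\theta$ is the first component of a null pair, so $(\theta,\sigma)$ is that null pair. This gives injectivity.

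b) Let $\omega_C$ be induced by the given embedding, and let $\kappa$ lie in the kernel. The forms \eqref{eq:relation} vanish on $\ker\delta$, so $\omega_C+\kappa$ is presymplectic by Lemma \ref{lem:border} a). By Theorem \ref{thm:b} it has a unique coisotropic embedding, and all embeddings in question arise in this way. If those of $\omega_C+\kappa$ and $\omega_C+\kappa'$ are equivalent, then these two elements are related by an automorphism of $(\ell,s)$. An automorphism acts as in \eqref{eq:metric}, so it does not change $\theta$. Hence $\kappa=\kappa'$, by a).

c) Let $\theta=s\beta+c\,ds$ be closed near $Z_C$.

\begin{claim*}
For $p\in Z_C$, the local primitive $g$ of $\theta$ with $g(p)=0$ is a smooth multiple of $s$ near $p$.
\end{claim*}

We may assume that $s$ is an analytic function. Replacing $g$ by $g-cs$, we may also assume that $s$ divides all partial derivatives of $g$. If $s$ vanishes identically near $p$, then so does $g$, and we exclude this case. The points of $Z_C$ are critical for $g$. By Sard's theorem, $g$ is constant on connected subsets of $Z_C$. Analytic sets are locally connected \cite[\S2]{BM}, so $g$ vanishes on $Z_C$ near $p$.

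A smooth function is divisible by an analytic one if its Taylor series is so at every point \cite[Chapter VI, \S1]{Mal}. Let $\hat s\ne0$ and $\hat g$ be the Taylor series at a point of $Z_C$ near $p$. We may assume $\hat g\neq0$. Let $P$ be a prime factor of $\hat s$, of multiplicity $m$. In characteristic zero, a formal power series without constant term lies in the radical of the ideal generated by its partial derivatives \cite[\S7.1]{HS}. Hence $\hat g=P^kh$ with $k\ge1$ and $P\nmid h$. Choose $i$ such that $\partial_iP$ has lower order than $P$, so that $P\nmid\partial_iP$. Then $P$ divides
\[
\partial_i\hat g=P^{k-1}(kh\,\partial_iP+P\,\partial_ih)
\]
exactly $k-1$ times. Therefore $k-1\ge m$. So $\hat s$ divides $\hat g$, and the claim is proved. \hfill$\triangle$

\smallskip
We obtain a cover of $Z_C$ by open sets on which $\theta=d(u_as)$. At each point of $Z_C$ in such a set, $u_as$ is the germ of the unique primitive vanishing there. Gluing the $u_a$ by a partition of unity therefore gives $\theta=d(us)$ near $Z_C$.
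\end{proof}

This also extends the relative $b$-Moser theorem of \cite[Proposition 1.19]{GZ}.

\begin{cor}\label{cor:moser}
Let $C\subset(M,Z)$ be any submanifold with $K(C,s)=0$. If two $b$-symplectic forms agree at the points of $C$, then they are related by a $b$-diffeomorphism between neighborhoods of $C$ that is the identity on $C$.
\end{cor}

\begin{proof}
By \eqref{eq:bT}, a pair representing $\omega_1-\omega_0$ defines a two-form on $TM|_C\oplus\RR$ which vanishes on the kernel of the nowhere zero form $s_Zd\tau-ds_Z$. It is thus a wedge product with this form, and its pullback to $C$ is of type \eqref{eq:relation}. By Theorem \ref{thm:ordinary} a) and Proposition \ref{prop:poincare}, $\omega_1-\omega_0=d\eta$ with $\eta|_C=0$. The forms $\omega_t=\omega_0+t\,d\eta$, $t\in[0,1]$, are non-degenerate near $C$. The $b$-vector fields defined by $\iota_{X_t}\omega_t=-\eta$ vanish along $C$, and their time-one flow is the required map.
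\end{proof}

\subsection{Two counterexamples}

We end by showing that neither half of Theorem \ref{thm:b} holds in general for the ordinary pullback. The first example also shows that Corollary \ref{cor:moser} needs a hypothesis on $C$.

\begin{ex}[Uniqueness fails, even for infinite jets]
Let $h(y)=e^{-1/y^2}\sin(\pi/y)$. In $\RR^2$ take $Z=\{x=h(y)\}$, the coisotropic line $C=\{x=0\}$, and
\[
\omega_0=\frac{dx\wedge dy}{x-h(y)},\qquad\omega_1=\big(1+e^{-1/x^2}\big)\,\omega_0.
\]
These $b$-symplectic forms agree to infinite order along $C$. We show that no $b$-diffeomorphism $\psi$ between neighborhoods of $C$ satisfies $\psi^*\omega_0=\omega_1$ and $\psi(C)=C$.

Use $y$ as a coordinate on $Z$. Such a map preserves $C\cap Z=\{0\}\cup\{\pm1/k:k\ge1\}$, so it fixes the accumulation point $0$. It also matches the residues $dy$ and $(1+\chi)\,dy$, where $\chi=e^{-1/h^2}$. On $Z$ near $0$ it is therefore given by $y\mapsto y+\int_0^y\chi$. For large $k$ we have $0<\int_0^{1/k}\chi<1/k^2$. So $\psi$ sends $1/k$ to a point strictly between $1/k$ and $1/(k-1)$, which is not in $C\cap Z$.
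\end{ex}

\begin{ex}[Existence fails, even for polynomial data]
This example rests on Reiffen's observation \cite{Re} that the Poincar\'e lemma can fail on a singular plane curve. On $C=\RR^3$ let
\[
s=x^4+y^5+x^2y^3,\qquad\theta=dz+\theta_0,\qquad\sigma=dx\wedge dy,
\]
where $\theta_0$ is a polynomial one-form in $x,y$ with $d\theta_0=s\,dx\wedge dy$. The element $\frac{ds}s\wedge\theta+\sigma$ of $\Omega^2_{\log}(C)$ is closed in the ordinary sense, since its differential is
\[
-\frac{ds}s\wedge d\theta+d\sigma=-ds\wedge dx\wedge dy=0.
\]
Moreover $\sigma+d\tau\wedge\theta$ is non-degenerate, so the form \eqref{eq:W} has constant rank four.

Suppose this element were the ordinary pullback of a closed $b$-form. Then some $\theta+s\beta+c\,ds$ would be closed near the origin. On $\{z=0\}$ this gives $s\,dx\wedge dy=d\big(s(dc-\beta)\big)$, so that
\[
s=\partial_x(sf_1)+\partial_y(sf_2)
\]
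for smooth functions $f_1,f_2$. Put $a_1=\partial_xf_1(0)$ and $a_2=\partial_yf_2(0)$. Comparing the Taylor coefficients of $x^4$, $y^5$ and $x^2y^3$, we get
\[
5a_1+a_2=1,\qquad a_1+6a_2=1,\qquad3a_1+4a_2=1.
\]
The first two equations give $3a_1+4a_2=31/29$, contradicting the third.
\end{ex}

\end{document}
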